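\documentclass[a4paper,11pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{xmp}[1][Examples]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{rmk}[1][Remark]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\D}{\mathrm D}
\newcommand{\ba}{\mathbf a}

\title{Twisted Simpson correspondence for cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gros, Le Stum and Quir\'os proved a Simpson correspondence for quasi-nilpotent $q$-difference modules at a root of unity, over a $q$-divisible ring and in the presence of an adapted Frobenius.
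We extend it to an arbitrary cyclic cover of any order over any ring.
This includes all rings of cyclotomic integers as well as nonlinear and wildly ramified automorphisms.
For composite order the derivation must be given together with some of its divided powers, and we show that the statement is false otherwise.
For curves over an algebraically closed field, we extend the correspondence to all coherent modules with an invertible twisted connection, with no nilpotence condition.
This last extension fails for surfaces and for real curves.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Motivation}

Non-abelian Hodge theory trades connections for Higgs fields.
It was developed by Simpson \cite{Sim92} over $\mathbb C$ and by Ogus and Vologodsky \cite{OV07} in positive characteristic.
The main theorem of \cite{GLQ22a} is a version for $q$-difference equations at a root of unity:

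\begin{thm}[Gros--Le Stum--Quir\'os] \label{GLQ}
Let $R$ be a $q$-divisible ring of $q$-characteristic $n>0$ and $(A,\sigma)$ a twisted $R$-algebra having a twisted coordinate $x$ with $\sigma(x)=qx$.
An $n$-Frobenius $A' \to A$ adapted to $\sigma$ gives an equivalence between $A$-modules with a quasi-nilpotent $\sigma$-derivation and quasi-nilpotent Higgs modules over $A'$.
\end{thm}

Three features limit its scope.
First, $q$-divisibility fails for $R=\mathbb Z[q]$ with $q=e^{2i\pi/n}$ as soon as $n$ is not prime.
Next, $\sigma$ has to be a dilation and a Frobenius has to be given.
Finally, the derivation has to be quasi-nilpotent.
We deal here with all three.

The later developments of theorem \ref{GLQ} are $p$-adic and keep $\sigma(x)=qx$.
For $n=p$ prime, it was shown to respect cohomology \cite{Gro20}, was deformed along $(p)_q$ (see \cite{GLQ22b} and, in several variables, \cite{MT20}), and was expressed in terms of prismatic crystals \cite{GLQ23}.
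The sites of higher level of Li \cite{Li21,Li24} are the closest antecedent of our results when $n$ is a power of $p$ and $R$ is $p$-adically complete.
The case where $q=1$ and $n$ is a power of the characteristic goes back to \cite{GLQ10}.
Over a field containing $q$, or an algebra over such a field, the Azumaya locus of the quantized Weyl algebra is known \cite{Bac11,BY18,AM26}.
Orders attached to automorphisms of finite order of curves appear in the work of Rains \cite{Rai19}.

Our starting point is to keep all the twisted differential operators of order less than $n$.
A \emph{twisted connection of order $n-1$} on a module is an action of these operators which respects composition whenever the orders add up to less than $n$ (definition \ref{conn}).
The only hypothesis is then that $\sigma$ has exact order $n$ in the sense of Drinfeld and Katz--Mazur \cite{KM85}:

\begin{thm} \label{main}
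Let $A'$ be any commutative ring, $A$ an $A'$-algebra with basis $1,x,\dots,x^{n-1}$, where $n \geq 2$, and $\sigma$ an endomorphism of this algebra.
Assume that the characteristic polynomial of $x$ is $\prod_{i=0}^{n-1}(T-\sigma^i(x))$.
Then there is a canonical invertible $A'$-module $\Omega$ such that $H \mapsto A \otimes_{A'} H$ underlies an equivalence between quasi-nilpotent Higgs modules with coefficients in $\Omega$ and $A$-modules with a quasi-nilpotent twisted connection of order $n-1$.
\end{thm}

The functor is explicit, and the theorem specializes as follows.
\begin{enumerate}
\item When $n$ is prime, a twisted connection of order $n-1$ is just a $\sigma$-derivation, whatever $\sigma$ is.
\item When $x$ is a twisted coordinate and $\sigma(x)=qx$, it is enough that $q$ be a root of the cyclotomic polynomial $\Phi_n$.
In the $q$-divisible case we recover theorem \ref{GLQ}, with the same functor (corollary \ref{qcase}).
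\item Over $\mathbb Z[e^{2i\pi/n}]$, torsion free quasi-nilpotent Higgs modules correspond to torsion free modules with a quasi-nilpotent $\sigma$-derivation $\partial$ such that $(k)_q!$ divides $\partial^k$ for all $k<n$.
If $n$ is composite, the category of all quasi-nilpotent $\sigma$-derivations is not equivalent to any category of quasi-nilpotent Higgs modules (proposition \ref{sharp}).
\end{enumerate}

One would like to remove nilpotence as well.
The situation of theorem \ref{main} globalizes to a notion of \emph{cyclic cover} $X \to X'$, and $\Omega^\vee$ has a canonical section $\mathfrak f$, the \emph{conductor}.
We call a twisted connection \emph{invertible} if $\sigma$ acts bijectively, as one usually requires of a difference module.
Over any base, invertible twisted connections are the modules over an Azumaya algebra (theorem \ref{azu}).
For curves we can remove the Brauer twist:

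\begin{thm} \label{main2}
Let $X'$ be a separated scheme of finite type and dimension at most one over an artinian local ring with algebraically closed residue field, and $X \to X'$ a cyclic cover of order $n$.
Then the category of coherent $\mathcal O_X$-modules with an invertible twisted connection of order $n-1$ is equivalent to the category of coherent $\mathcal O_{X'}$-modules with a Higgs field, with coefficients in $\Omega$, on which $1+\mathfrak f$ acts bijectively.
The equivalence preserves vector bundles and their rank.
\end{thm}

When the cover is nowhere \'etale, both invertibility conditions are automatic.
This is the case for $q$-connections over $W_N(\overline{\mathbb F}_p)[q]/(p)_q$, where \emph{all} coherent objects therefore correspond.
In the untwisted case, Groechenig \cite{Gro16} split the ring of differential operators on each spectral curve (see also \cite{CZ15}, and \cite{vdP95} for differential fields).
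We use the same idea, and the additional step is to choose splittings on all spectral curves in a compatible way.
The resulting equivalence is not canonical, and we make no claim about families.
The statement is false in dimension two and over $\mathbb R$ (proposition \ref{counter}).

\subsection*{Description}

Section one introduces cyclic covers and twisted connections.
In section two, we lift $\sigma$ to a polynomial map of infinite order over a factorial ring, where the elements $\sigma^k(x)-x$ factor in the same way as $q^k-1$ does.
This replaces computations with $q$-binomial coefficients.
It is used in section three to find a basis and the center of the ring that governs twisted connections.

Section four constructs a polynomial family of twisted connections of rank one.
The derivative of its curvature is a twisted Cartier operator, and we prove that it is onto.
In section five, a section of this operator takes the place of the divided Frobenius of \cite{GLQ22a} and gives theorem \ref{main}.
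The last section treats the global situation and proves theorem \ref{main2}.

\subsection*{Notations}

We fix an integer $n \geq 2$.
Rings are commutative, except for rings of operators.
In a domain, $a \sim b$ means that $a$ and $b$ generate the same ideal.

For $q \in R$, we write $(k)_q := 1+\dots+q^{k-1}$ and $(k)_q! := (1)_q \cdots (k)_q$.
As in \cite{GLQ22a}, $R$ has \emph{$q$-characteristic} $n$ if $n$ is the least positive integer with $(n)_q=0$, and $R$ is \emph{$q$-flat} (resp.\ \emph{$q$-divisible}) if every nonzero $(k)_q$ is regular (resp.\ invertible).
If $R$ is $q$-flat of $q$-characteristic $n$, then $\Phi_n(q)=0$, because each other factor $\Phi_d(q)$ of $(n)_q$ divides the regular element $(d)_q$.

If $\Omega$ is a finite projective module, a \emph{Higgs module} with coefficients in $\Omega$ is a module over the symmetric algebra $S^\bullet\Omega^\vee$.
It is \emph{quasi-nilpotent} if each element is killed by a power of the augmentation ideal.
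We refer to \cite{KO74} for Morita theory and Azumaya algebras.

\section{Twisted connections on cyclic covers}

Let $(A,\sigma)$ be a \emph{twisted $R$-algebra}, that is, an $R$-algebra with an endomorphism.
We begin with some material from \cite{LQ18}.
Let $I_i \subset A \otimes_R A$ be the ideal generated by all $1 \otimes z-\sigma^i(z)\otimes 1$, and $I^{(k)} := I_0\cdots I_{k-1}$.
The \emph{twisted differential operators of order at most $k$} are the elements of
\[
\Diff_k(A/R) := \mathrm{Hom}_A\big((A\otimes_R A)/I^{(k+1)},A\big) \subset \End_R(A).
\]
In other words, $\Diff_{-1}=0$, and $\varphi \in \Diff_k$ if and only if $[\varphi,z]_k := \varphi z-\sigma^k(z)\varphi$ lies in $\Diff_{k-1}$ for all $z \in A$.
Thus $\Diff_0=A$ and $\sigma \in \Diff_1$.
The identity
\[
[\varphi\varphi',z]_{i+j} = \varphi\,[\varphi',z]_j+[\varphi,\sigma^j(z)]_i\,\varphi'
\]
shows by induction that $\Diff_i \Diff_j \subset \Diff_{i+j}$.

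Given $x \in A$, we set
\[
x_k := \sigma^k(x), \qquad y_k := x_k-x_0, \qquad \omega_k(T) := \prod_{i=0}^{k-1}(T-x_i).
\]
We call $x$ a \emph{twisted coordinate up to order $N$} if $T \mapsto 1 \otimes x$ induces isomorphisms $A[T]/\omega_{k+1} \simeq (A \otimes_R A)/I^{(k+1)}$ for $k \leq N$, and a \emph{twisted coordinate} if this holds for all $N$.
The expansion $1 \otimes z \equiv \sum_{k \leq N} \partial^{[k]}(z)\,\omega_k(T)$ then defines operators $\partial^{[k]}$, and $\partial^{[0]},\dots,\partial^{[k]}$ is a basis of $\Diff_k$ for $k \leq N$.
For $g \in R[T]$, the element $\partial^{[k]}(g(x))$ is the divided difference of $g$ at $x_0,\dots,x_k$.
Setting $T=x_k$ gives Newton's formula
\begin{equation} \label{newton}
\sigma^k = \sum_{i=0}^k \omega_i(x_k)\,\partial^{[i]}.
\end{equation}
We write $\partial := \partial^{[1]}$.
A \emph{$\sigma$-derivation} on an $A$-module $M$ is an additive endomorphism $\partial_M$ such that $\partial_M(zs)=\partial(z)s+\sigma(z)\partial_M(s)$.

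\begin{dfn} \label{cyc}
A twisted $A'$-algebra $(A,\sigma)$ is a \emph{cyclic cover of order $n$ with generator $x$} if $1,x,\dots,x^{n-1}$ is a basis of $A$ over $A'$ and the characteristic polynomial $\chi \in A'[T]$ of $x$ is equal to $\omega_n$.
\end{dfn}

Since $A \otimes_{A'} A=A[T]/\chi$ and $I_i=(T-x_i)$, the second condition means that $I^{(n)}=0$.
Hence $x$ is a twisted coordinate up to order $n-1$.
Writing $\Diff_k(A)$ for $\Diff_k(A/A')$, we have
\[
\Diff_{n-1}(A) = E := \End_{A'}(A).
\]
Applying $\sigma$ to the equality $\chi=\omega_n$ gives $x_n=x_0$, so that $\sigma^n=\mathrm{Id}$.
Cyclic covers are stable under any base change on $A'$.

\begin{xmp}
\begin{enumerate}
\item Let $q,a \in A'$ with $\Phi_n(q)=0$.
Then $A=A'[x]/(x^n-a)$ with $\sigma(x)=qx$ is a cyclic cover, because $\prod_{i<n}(T-t^iX)=T^n-X^n$ over $\mathbb Z[t]/\Phi_n$.
We call it a \emph{Kummer cover}.
We may have $q=1$ when $n$ is a power of a prime which vanishes in $A'$.
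\item In characteristic $p$, $A=A'[x]/(x^p-h^{p-1}x-a)$ with $\sigma(x)=x+h$ is a cyclic cover of order $p$, for all $a,h \in A'$.
\item A cyclic extension of local fields, with any ramification, gives a cyclic cover on the rings of integers.
\end{enumerate}
\end{xmp}

The next result shows that no Frobenius is needed in order to find $A'$.

\begin{prop} \label{nofrob}
Let $(A,\sigma)$ be a twisted $R$-algebra having a twisted coordinate $x$ with $\sigma(x)=qx$, where $q \in R$ and $\Phi_n(q)=0$.
Let $A'$ be the common kernel of $\partial^{[1]},\dots,\partial^{[n-1]}$.
Then $A$ is a Kummer cover of $A'$ with generator $x$, and $\Diff_k(A/R)=\Diff_k(A/A')$ for $k<n$.
\end{prop}

\begin{proof}
The set $A'$ is a subring, being the equalizer of the two maps $A \to (A\otimes_R A)/I^{(n)}$, and it is fixed by $\sigma=1+y_1\partial$.
Consider the twisted algebra $R[X]$ with $\sigma(X)=qX$.
An operator of finite order on $A$ is determined by its values on polynomials in $x$.
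Hence the map $\sum g_k(X)\partial^{[k]} \mapsto \sum g_k(x)\partial^{[k]}$, from operators on $R[X]$ to operators on $A$, is multiplicative.
Since $\omega_n=T^n-X^n$, the module $\Diff_{n-1}(R[X]/R)$ is the matrix algebra $\End_{R[X^n]}(R[X])$, which therefore acts on $A$.
Its module $R[X]$ is the quotient by the left ideal spanned by $\partial^{[1]},\dots,\partial^{[n-1]}$, so that $\mathrm{Hom}(R[X],A)=A'$.
Morita theory now gives $A=R[X]\otimes_{R[X^n]}A'$.
Finally, both modules of operators are dual to $A[T]/\omega_{k+1}$.
\end{proof}

\begin{dfn} \label{conn}
Let $A$ be a cyclic cover of order $n$ of $A'$.
A \emph{twisted connection (of order $n-1$)} on an $A$-module $M$ is an additive map $\Diff_{n-1}(A) \to \End_{A'}(M)$, $\varphi \mapsto \varphi_M$, which extends the action of $A$ and satisfies
\[
(\varphi\varphi')_M=\varphi_M\varphi'_M \quad \text{for } \varphi \in \Diff_i(A),\ \varphi' \in \Diff_j(A),\ i+j<n.
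\]
\end{dfn}

These objects are the modules over the $A'$-algebra $\D$ generated by symbols $\langle\varphi\rangle$, for $\varphi \in \Diff_{n-1}(A)$, subject to the same relations.
We let $\D_k$ be the span of the products of symbols whose orders add up to at most $k$.
Let $J$ be the kernel of the map $\D \to E$, $\langle\varphi\rangle \mapsto \varphi$.
Since $\D_{n-1}$ consists of the symbols themselves, we have
\begin{equation} \label{split}
\D=\D_{n-1}\oplus J, \qquad \D_{n-1} \simeq E.
\end{equation}
A twisted connection is \emph{quasi-nilpotent} if each element of $M$ is killed by a power of $J$.
It is \emph{invertible} if $\Sigma := \langle\sigma\rangle$ acts bijectively.

\section{Twisted factorials}

From now on and until section \ref{secglob}, $A$ is a cyclic cover of order $n$ of $A'$ with generator $x$.

\begin{dfn}
A \emph{lifting} of $A$ consists of a surjection $B' \to A'$ from a factorial domain and a nonconstant polynomial $S \in B'[T]$ such that $S(x)=\sigma(x)$ in $A$, the iterates $S^{\circ k}$ for $k \geq 0$ are distinct, and $S^{\circ n}(T)-T$ is squarefree in $B'[T]$.
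\end{dfn}

Liftings always exist.
Write $\sigma(x)=S_0(x)$ with $S_0 \in A'[T]$ of degree less than $n$.
Take for $B'$ a polynomial ring over $\mathbb Z$ in enough variables, and for $S$ a monic polynomial of degree $n$ lifting $\chi+S_0$ whose other coefficients are distinct variables.
Then $S^{\circ n}(T)-T$ is monic and specializes to $T^{n^n}-T$, so its discriminant is not zero.
For a Kummer cover we always use instead $S=tT$, where $t$ is a variable sent to $q$.

We fix a lifting, and we also write $x$ for the variable of the polynomial ring $B'[x]$, endowed with $\sigma(x):=S(x)$.
Let $B$ be the factorial ring obtained by inverting all elements of $B'[x]$ which become invertible in $A$.
Let $K$ be its fraction field and $\mathfrak a$ the kernel of the surjection $B \to A$.
An element of $B$ is a unit if and only if its image in $A$ is.
The endomorphism $\sigma$ extends to $B$ and to $K$.

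The element $x$ is a twisted coordinate on $B$ over $B'$.
This is clear for $B'[x]$, and if $w(x)$ has been inverted, then $w(T)$ is a unit in $B[T]/\omega_{k+1}$ since its norm is $\prod_{i \leq k}\sigma^i(w(x))$.
As the $x_i$ are distinct, we may view $\Diff_k(B) := \Diff_k(B/B')$ inside the skew polynomial ring $K[\sigma]$, where Lagrange's formula reads
\begin{equation} \label{lagrange}
\partial^{[k]}=\sum_{i=0}^k \Big(\prod_{j \leq k,\, j \neq i}\frac 1{x_i-x_j}\Big)\sigma^i .
\end{equation}
For $k<n$, the definition of $\partial^{[k]}$ is compatible with $B \to A$.
Therefore $\Diff_k(B)$ preserves $\mathfrak a$ and
\begin{equation} \label{red}
\Diff_k(A)=\Diff_k(B)/\mathfrak a\,\Diff_k(B) \qquad (k<n).
\end{equation}

The role of the factorials is played by $\gamma_k := \omega_k(x_k)=\prod_{l<k}\sigma^l(y_{k-l})$.
Comparing leading coefficients in \eqref{lagrange}, we get
\begin{equation} \label{binom}
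\partial^{[i]}\partial^{[j]} \equiv b_{i,j}\,\partial^{[i+j]} \mod \Diff_{i+j-1}(B), \qquad b_{i,j}=\frac{\gamma_{i+j}}{\gamma_i\,\sigma^i(\gamma_j)} \in B.
\end{equation}

A lifting of $A$ induces a lifting of $A_{\mathfrak p}$ for each prime $\mathfrak p$ of $A'$.
The corresponding rings are localizations of $B$, and each maximal ideal of $B$ survives in one of them.
Their intersection is thus $B$, and questions of integrality reduce to the case where $A'$ is local.

\begin{prop} \label{fact}
Assume that $A'$ is local.
There are a set $\Lambda$ of divisors of $n$, containing $1$ and $n$ and totally ordered by divisibility, and elements $\pi_d \in B$ for $d \in \Lambda$, no two of which have a common prime factor, such that:
\begin{enumerate}
\item $\sigma(y_k) \sim y_k$ for $0<k<n$, and $y_k \sim \prod_{d \in \Lambda,\, d \mid k}\pi_d$ for $0<k \leq n$;
\item if $d<e$ are consecutive in $\Lambda$, then $b_{d,k-d}$ and $b_{k-d,d}$ are units for $d \leq k<e$, and $b_{d,e-d} \sim \pi_e$;
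\item $\pi_n \in \mathfrak a$.
\end{enumerate}
\end{prop}

\begin{proof}
For a polynomial $g$, let $g[U,V]$ be the polynomial $(g(U)-g(V))/(U-V)$.
We have $\sigma(y_k)=S[x_0,x_k]\,y_k$ for all $k$.
Since $\sigma$ is bijective on $A$, there is $G \in A'[T]$ with $G(\sigma(x))=x$.
Then $G(S(T))-T$ is divisible in $A[T]$ by $\chi$, hence by $(T-x_0)(T-x_k)$ if $0<k<n$.
Its divided difference at $x_0,x_k$ vanishes, which means that $G[x_1,x_{k+1}]\,S[x_0,x_k]=1$ in $A$.
Thus $\sigma(y_k) \sim y_k$ for $0<k<n$.

Let $0<i<j \leq n$ and $h=\gcd(i,j)$.
From $y_j=y_i+\sigma^i(y_{j-i})$ we get $(y_i,y_j)=(y_i,y_{j-i})$, and Euclid's algorithm gives $(y_i,y_j)=(y_h)$.
We claim that
\begin{equation} \label{dich}
y_h \sim y_i \quad \text{or} \quad y_h \sim y_j.
\end{equation}
The maximal ideals of $B$ are those of $A$.
They form a single orbit under $\sigma$, since at a geometric point of $A$ the roots of $\chi$ are the values of $x_0,\dots,x_{n-1}$.
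If $z$ is $y_i/y_h$ or $y_j/y_h$, then $\sigma(z) \in zB$, so $z$ lies in all maximal ideals or in none.
These two elements generate the unit ideal, whence \eqref{dich}.

Let $\Lambda$ be the set of $d \in \{1,\dots,n\}$ such that $y_d \not\sim y_h$ for every proper divisor $h$ of $d$.
By \eqref{dich}, it is totally ordered by divisibility.
Set $\pi_1 := y_1$, and $\pi_e := y_e/y_d$ when $d<e$ are consecutive in $\Lambda$.
Given $0<k \leq n$, the least divisor $h$ of $k$ with $y_h \sim y_k$ lies in $\Lambda$.
If $d$ is the largest divisor of $k$ in $\Lambda$, then $y_h \mid y_d \mid y_k$, so that $y_k \sim y_d$.
This proves the first assertion.
It follows that $\gamma_k \sim y_1\cdots y_k \sim \prod_d \pi_d^{\lfloor k/d\rfloor}$ for $k \leq n$, and
\begin{equation} \label{kummer}
b_{i,j} \sim \prod_{d \in \Lambda}\pi_d^{\lfloor (i+j)/d\rfloor-\lfloor i/d\rfloor-\lfloor j/d\rfloor} \qquad (i+j \leq n).
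\end{equation}
The exponent of $\pi_d$ is zero when $d$ divides $i$ or $j$, and also when $d>i+j$.
This gives the second assertion.

Let $m$ be the largest element of $\Lambda$ less than $n$, and let $\tilde\chi \in B'[T]$ be a monic lift of $\chi$ of degree $n$.
We have $\tilde\chi(x) \in \mathfrak a$ and $\partial^{[n]}(\tilde\chi(x))=1$, and operators of order less than $n$ preserve $\mathfrak a$.
Applying \eqref{binom} to $\tilde\chi(x)$, we find $b_{m,n-m} \in \mathfrak a$.
By \eqref{kummer}, this element would be a unit if $n$ were not in $\Lambda$.
So $n \in \Lambda$ and $\pi_n \sim b_{m,n-m} \in \mathfrak a$.
In particular all elements of $\Lambda$ divide $n$, and the product of the $\pi_d$ is the squarefree element $y_n$.
\end{proof}

When $A'$ is local, we keep the notation $m$ for the predecessor of $n$ in $\Lambda$.
It is a proper divisor of $n$.

\begin{rmk}
Up to units, the $\pi_d$ are dynatomic polynomials of $S$ (see \cite{Sil07}).
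Perturbing a map so that its periodic points become simple is the idea of Lubin's proof \cite{Lub95} of Sen's theorem.
Divisibility patterns such as \eqref{kummer} also govern the generalized divided power algebras of \cite{NS17}.
\end{rmk}

\section{Twisted $n$-curvature}

We keep the lifting of the previous section, and we let $\widetilde\D \subset K[\sigma]$ be the subring generated by $\Diff_{n-1}(B)$.

\begin{prop} \label{pbw}
Assume that $A'$ is local.
For $k=r+jm$ with $0 \leq r<m$, set $e_k := \partial^{[r]}(\partial^{[m]})^j$.
Then the $e_k$ form a basis of the left $B$-module $\widetilde\D$, there is an isomorphism of rings $\D \simeq \widetilde\D/\mathfrak a\widetilde\D$, and $e_0,\dots,e_k$ give a basis of the left $A$-module $\D_k$.
\end{prop}

\begin{proof}
We also write $e_k$ for $\langle\partial^{[r]}\rangle\langle\partial^{[m]}\rangle^j \in \D$.
The next argument only uses products of total order less than $n$, so it applies to both $\widetilde\D$ and $\D$.
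We have $e_{k+m}=e_k\partial^{[m]}$, and $b_{k-m,m}$ is a unit for $m \leq k<n$.
By induction, $e_0,\dots,e_k$ is a basis of $\Diff_k$ for $k<n$.
In particular, the ring is generated by $\Diff_m$.
If $\varphi \in \Diff_m$ and $r<m$, then $\varphi\partial^{[r]}$ has order at most $2m-1<n$ and is a linear combination of $e_0,\dots,e_{2m-1}$.
Multiplying on the right by $(\partial^{[m]})^j$, we see that the span of the $e_k$ is a left ideal.
It contains $1$, so it is the whole ring.

In $K[\sigma]$, the element $e_k$ has degree exactly $k$.
Hence the $e_k$ form a basis of $\widetilde\D$, and $e_0,\dots,e_k$ span its elements of degree at most $k$.

If $\varphi \in \Diff_{n-1}(B)$ and $z \in \mathfrak a$, then $\varphi z$ induces zero on $A$, so $\varphi z \in \mathfrak a\,\Diff_{n-1}(B)$ by \eqref{red}.
Thus $\mathfrak a\widetilde\D$ is a two-sided ideal, and \eqref{red} provides a ring homomorphism $\D \to \widetilde\D/\mathfrak a\widetilde\D$.
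It sends the generating family $(e_k)$ to a basis, so it is bijective.
The last assertion holds because elements of $\D_k$ lift to elements of degree at most $k$.
\end{proof}

\begin{cor} \label{level0}
Assume that $n$ is prime, or that $A$ is a Kummer cover and $(n-1)_q!$ is invertible.
Then a twisted connection is the same thing as a $\sigma$-derivation.
\end{cor}

\begin{proof}
We must see that the natural map to $\D$ from the Ore extension of $A$ by $\sigma$ and $\partial$ is bijective, and we may assume that $A'$ is local.
In both cases $m=1$ (in the second one because $y_k=(k)_t\,y_1 \sim y_1$ for $k<n$).
So the powers of $\langle\partial\rangle$ form a basis of $\D$.
\end{proof}

\begin{rmk}
For a Kummer cover with $q=1$ and $n=p^{s+1}$ in characteristic $p$, we have $m=p^s$.
The same argument identifies $\D$ with Berthelot's ring of operators of level $s$ in one variable \cite{Ber96}.
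\end{rmk}

\begin{thm} \label{center}
Let $L$ be the set of central elements of $\D$ which lie in $J \cap \D_n$.
Then $L$ is an invertible $A'$-module, $A \otimes_{A'} L \simeq J \cap \D_n \simeq \D_n/\D_{n-1}$, and the center of $\D$ is $Z := S^\bullet L$.
Multiplication gives an isomorphism of $Z$-modules $\D_{n-1}\otimes_{A'} Z \simeq \D$, and $J=L\D$.
\end{thm}

\begin{proof}
Assume first that $A'$ is local.
Let $\psi_0$ be the component of $e_n=\langle\partial^{[m]}\rangle^{n/m}$ in $J$ for the decomposition \eqref{split}.
We have $e_k\psi_0^l \equiv e_{k+ln}$ modulo $\D_{k+ln-1}$, and therefore
\[
\D=\bigoplus_{l \geq 0}\D_{n-1}\psi_0^l, \qquad \D_{2n-1}=\D_{n-1}\oplus\D_{n-1}\psi_0,
\]
each summand being a copy of $\D_{n-1}$.
It follows that $J=\D\psi_0$, then that $J^2=J\psi_0=\D\psi_0^2$, and finally that
\begin{equation} \label{gap}
J^2 \cap \D_{2n-1}=0.
\end{equation}
For $z \in A$, we have $e_nz-\sigma^n(z)e_n \in \D_{n-1}$, as one sees on degrees in $\widetilde\D$.
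Since $\sigma^n(z)=z$, the commutator of $\psi_0$ and $z$ lies in $J \cap \D_{n-1}=0$.

The $E$-bimodule $J/J^2$ is free on $\psi_0$ as a left module.
So there is an endomorphism $\alpha$ of the $A'$-algebra $E$ such that $\psi_0\varphi=\alpha(\varphi)\psi_0$ in $J/J^2$, and $\alpha$ is the identity on $A$.
By the Skolem--Noether theorem over the local ring $A'$, we have $\alpha(\varphi)=v\varphi v^{-1}$ for some $v \in E^\times$.
As $v$ commutes with $A$, it belongs to $A^\times$.
Set $\psi := v^{-1}\psi_0$.
For $\varphi \in \D_{n-1}$, the commutator of $\varphi$ and $\psi$ lies in $J^2$ and in $\D_{2n-1}$.
By \eqref{gap}, $\psi$ is central.

We still have $\D=\bigoplus\D_{n-1}\psi^l$.
If $\sum\varphi_l\psi^l$ is central, then $\varphi_0$ is central in $E$ and lies in $A'$.
Subtracting it and cancelling $\psi$, we find by induction that all $\varphi_l$ are in $A'$.
The center is thus $A'[\psi]$ and $L=A'\psi$.

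In general, the formation of $\D$, $\D_k$, $J$ and $L$ commutes with flat base change, $\D$ being a finitely generated algebra.
So all the isomorphisms may be checked after localization.
The module $L$ is a direct summand of $A \otimes_{A'} L \simeq \D_n/\D_{n-1}$, hence is finitely generated.
Its stalks are free of rank one, so it is invertible.
\end{proof}

\begin{dfn}
We set $\Omega := L^\vee$.
The \emph{twisted $n$-curvature} of a twisted connection on $M$ is the map $M \to M \otimes_{A'}\Omega$ given by the action of $L$.
\end{dfn}

\section{Twisted Cartier operator}

We choose a least common multiple $c \in B$ of $y_1,\dots,y_{n-1}$.
If $A'$ is local, proposition \ref{fact} gives $c \sim y_m$, $\sigma(c) \sim c$ and $y_n/c \sim \pi_n$.
In particular, $c$ always divides $y_n$.
For a Kummer cover we have $y_k=(t^k-1)x$.
The factors $\Phi_d(t)$ with $d<n$ and $d \nmid n$ are therefore units of $B$, and we take
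\[
c=\frac{t^n-1}{\Phi_n(t)}\,x.
\]

Let $\ba=(a_0,\dots,a_{n-1})$ be central indeterminates, fixed by $\sigma$, and
\[
u := 1+c\sum_{j=0}^{n-1}a_jx^j, \qquad u_k := u\,\sigma(u)\cdots\sigma^{k-1}(u).
\]
We consider the ring homomorphism $\tau : K[\sigma] \to K[\sigma][\ba]$ which is the identity on $K$ and sends $\sigma$ to $u\sigma$.
Thus $\tau(\sigma^k)=u_k\sigma^k$.

\begin{lem} \label{integral}
For $k<n$, we have $\tau(\Diff_k(B)) \subset \Diff_k(B)[\ba]$.
\end{lem}

\begin{proof}
We may assume that $A'$ is local.
We argue by induction on $k$, the case $k=0$ being clear.
We have to show that $\tau(\partial^{[k]})$ is integral, meaning that its coefficients on the $\partial^{[i]}$ lie in $B[\ba]$.

By \eqref{newton}, the operator $\delta := y_k^{-1}(\sigma^k-1)$ belongs to $\Diff_k(B)$, and its coefficient on $\partial^{[k]}$ is $\gamma_k/y_k \sim y_1\cdots y_{k-1}$.
Since $u_k \equiv 1$ modulo $c$ and $y_k$ divides $c$, the operator
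\[
\tau(\delta)=\delta+\frac{u_k-1}{y_k}\,\sigma^k
\]
is integral.
By induction, $y_1\cdots y_{k-1}\,\tau(\partial^{[k]})$ is integral too.
This settles the case $k=1$.

For $k>1$, let $d$ be the largest element of $\Lambda$ less than $k$.
Applying $\tau$ to \eqref{binom} and using induction again, we see that $b_{d,k-d}\,\tau(\partial^{[k]})$ is integral.
If $k \notin \Lambda$, then $b_{d,k-d}$ is a unit.
If $k \in \Lambda$, then $b_{d,k-d} \sim \pi_k$ has no prime factor in common with $y_1\cdots y_{k-1}$.
As $B$ is factorial, we are done in both cases.
\end{proof}

Reducing modulo $\mathfrak a$ with the help of \eqref{red}, we obtain a homomorphism of $A'$-algebras
\[
\rho : \D \to E[\ba].
\]
It is the identity on $A$, it satisfies $\rho(\Sigma)=u\sigma$, and for $\ba=0$ it is the canonical map.

\begin{lem} \label{onto}
Let $A'[\ba] \to A''$ be a ring homomorphism such that $u$ becomes invertible in $A \otimes_{A'}A''$.
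Then $\rho$ induces a bijection $\D_{n-1}\otimes_{A'}A'' \to E \otimes_{A'}A''$.
Moreover, $\rho(L)$ consists of polynomials in $A'[\ba]$ without constant term.
\end{lem}

\begin{proof}
In the bases $\langle\partial^{[k]}\rangle$ and $\partial^{[k]}$, the map is triangular with diagonal entries $u_k$.
This proves the first assertion.
Taking $A''=A'[[\ba]]$, we see that $\rho$ sends central elements to central elements.
The constant terms vanish because $L \subset J$.
\end{proof}

\begin{dfn}
The \emph{twisted Cartier operator} is the $A'$-linear map $C : A \to \Omega$ such that
\[
\forall \psi \in L, \quad \rho(\psi) \equiv \sum_{j=0}^{n-1}C(x^j)(\psi)\,a_j \mod (\ba)^2.
\]
The \emph{conductor} is the element $\mathfrak f := \Sigma^n-1$ of $\D$.
\end{dfn}

The operator $C$ depends on the lifting and on $c$, whereas $\Omega$ and $\mathfrak f$ depend only on $(A,\sigma)$.

\begin{prop} \label{cartier}
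\begin{enumerate}
\item The map $C$ is surjective.
\item We have $\mathfrak f \in L$.
If $A'$ is local and $\mathfrak f=f\psi$ for a basis $\psi$ of $L$, then $fA=c\,\chi'(x)A$.
\item For a Kummer cover, $C(x^{n-1})$ is a basis of $\Omega$.
If $\psi$ is the dual basis and $\nu$ is the value at $q$ of the polynomial $(n)_t/\Phi_n(t)$, then $\langle\partial\rangle^n=(n-1)_q!\,\nu\,\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $A'$ is local and choose a basis $\psi$ of $L$.
Set
\[
\pi := y_n/c, \qquad \Psi := \pi\,\partial^{[n]}, \qquad g := c\prod_{0<j<n}(x_0-x_j).
\]
Then $\pi \in \mathfrak a$, and $\pi$ has no prime factor in common with $c$ or $g$.
Since $\pi \sim b_{m,n-m}$, the operator $\Psi$ is congruent to a unit multiple of $e_n$ modulo $\Diff_{n-1}(B)$.
So it lies in $\widetilde\D$ and its image generates $\D_n/\D_{n-1}$.
This image is in $J$ because $\pi \in \mathfrak a$.
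It is therefore equal to $v\psi$ with $v \in A^\times$.

We claim that
\begin{equation} \label{key}
g\Psi \equiv \sigma^n-1 \mod \pi B[1/c][\sigma].
\end{equation}
Indeed, $x_i-x_j$ is a unit of $B[1/c]$ for $0<|i-j|<n$.
By \eqref{lagrange}, the coefficient of $\sigma^i$ in $g\Psi$ is thus a multiple of $\pi$ for $0<i<n$.
For $i=0$ it is $-1$.
For $i=n$ it is $\prod_{0<j<n}(x_0-x_j)/(x_n-x_j)$, which is congruent to $1$ since $\pi$ divides $x_n-x_0$.

Apply $\tau$ to \eqref{key} and evaluate the operators at $1$.
We get $g\,\tau(\Psi)(1) \equiv u_n-1$ modulo $\pi B[1/c][\ba]$.
Both sides lie in $B[\ba]$ by lemma \ref{integral}, so the congruence holds modulo $\pi B[\ba]$.
Let $\lambda_j \in B$ be the coefficient of $a_j$ in $\tau(\Psi)(1)$.
Its image in $A$ is $v\,C(x^j)(\psi)$, and
\begin{equation} \label{trace}
g\lambda_j \equiv \sum_{i=0}^{n-1}\sigma^i(c)\,x_i^j \mod \pi.
\end{equation}
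Write $\omega_{n-1}=\sum w_jT^j$.
This polynomial vanishes at $x_0,\dots,x_{n-2}$, so that
\[
g\sum_j w_j\lambda_j \equiv \sigma^{n-1}(c)\,\gamma_{n-1} \mod \pi.
\]
The right hand side and $g$ are both unit multiples of $c\,y_1\cdots y_{n-1}$.
Cancelling $g$, we find that $\sum w_j\lambda_j$ is a unit modulo $\pi$.
The elements $C(x^j)(\psi)$ thus generate the unit ideal of $A$, and therefore of $A'$.
This is the first assertion.

By \eqref{key}, some power of $c$ multiplies $g\Psi-\sigma^n+1$ into $\pi\widetilde\D$.
Since $\widetilde\D$ is free over $B$, this element already lies in $\pi\widetilde\D$.
Hence $\mathfrak f=f\psi$ with $f=v\,c\,\chi'(x) \in A$.
Applying $\rho$ gives $u_n-1=f\rho(\psi)$, and therefore
\[
f\,C(x^j)(\psi)=\sum_{i=0}^{n-1}\sigma^i(cx^j) \quad \text{in } A.
\]
The right hand side is a symmetric polynomial over $A'$ in the roots of $\chi$, so it lies in $A'$.
By the first assertion, $f \in A'$.

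For a Kummer cover, $\pi=\Phi_n(t)$.
Both $g$ and the right hand side of \eqref{trace} for $j=n-1$ are congruent to $ncx^{n-1}$.
Hence $\lambda_{n-1} \equiv 1$, that is, $C(x^{n-1})(\psi)=v^{-1}$.
So $C(x^{n-1})$ is a basis and its dual basis is the image of $\Psi$.
The last formula follows from the standard identity $\partial^k=(k)_t!\,\partial^{[k]}$ in $K[\sigma]$, for $k=n$.
\end{proof}

\begin{rmk}
Let $A/A'$ be a totally ramified cyclic extension of complete discrete valuation rings and $x$ a uniformizer.
The proposition says that $\sum_{0<k<n}v_A(y_k)+\max_{0<k<n}v_A(y_k)$ is the valuation of an element of $A'$, hence a multiple of $n$.
This is the main step in the Hasse--Arf theorem (\cite{Ser62}, V, \S7), and $f$ generates the usual conductor.
\end{rmk}

\section{Twisted Simpson correspondence}

Since $\Omega$ is projective, $C$ has an $A'$-linear section $\zeta : \Omega \to A$.
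We write it as $\zeta=\sum_j x^j \otimes \zeta_j \in A \otimes_{A'}L$.
Substituting $\zeta_j$ for $a_j$ in $\rho$ gives a homomorphism of $A'$-algebras
\[
\rho_\zeta : \D \to E \otimes_{A'}Z.
\]
For any Higgs module $H$ with coefficients in $\Omega$, the ring $E \otimes_{A'}Z$ acts on $A \otimes_{A'}H$.
Through $\rho_\zeta$, this module acquires a twisted connection, for which $\Sigma=(1+c\zeta)\circ(\sigma\otimes\mathrm{Id})$.
Here is the precise form of theorem \ref{main}.

\begin{thm} \label{simpson}
For all $k$, the map $\rho_\zeta$ induces an isomorphism of rings $\D/J^k \simeq E \otimes_{A'}Z/L^kZ$.
The functor $H \mapsto A \otimes_{A'}H$ is an equivalence between quasi-nilpotent Higgs modules with coefficients in $\Omega$ and $A$-modules with a quasi-nilpotent twisted connection.
\end{thm}

\begin{proof}
We have $\rho_\zeta\langle\varphi\rangle \equiv \varphi$ modulo $E \otimes LZ$.
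For $\psi \in L$, the equality $C \circ \zeta=\mathrm{Id}$ gives
\[
\rho_\zeta(\psi) \equiv \sum_j C(x^j)(\psi)\,\zeta_j=\psi \mod L^2Z.
\]
By theorem \ref{center}, $J^l=L^l\D$ and $J^l/J^{l+1} \simeq E \otimes L^{\otimes l}$.
Hence $\rho_\zeta$ respects the filtrations and is the identity on the graded pieces.
This proves the first assertion.
By Morita theory, our functor is then an equivalence between modules over $Z/L^kZ$ and modules over $\D/J^k$.
It also sends the part of $H$ killed by $L^k$ onto the part of $A \otimes H$ killed by $J^k$.
Taking the union over $k$ gives the second assertion.
\end{proof}

\begin{cor}
Let $A_1,\dots,A_d$ be cyclic covers of $A'$, of any orders, and $\Omega_1,\dots,\Omega_d$ the corresponding invertible modules.
Then quasi-nilpotent Higgs modules with coefficients in $\bigoplus\Omega_i$ are equivalent to modules over $A_1\otimes_{A'}\dots\otimes_{A'}A_d$ endowed with commuting quasi-nilpotent twisted connections, one for each $A_i$.
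\end{cor}

\begin{proof}
The latter are modules over the tensor product of the $d$ rings $\D$.
Take the tensor product of the isomorphisms of theorem \ref{simpson} and argue in the same way.
\end{proof}

We now return to $q$-difference equations.

\begin{cor} \label{qcase}
Let $R$, $q$, $A$ and $A'$ be as in proposition \ref{nofrob}, and $\nu$ as in proposition \ref{cartier}.
\begin{enumerate}
\item There is an equivalence $H \mapsto A \otimes_{A'}H$ from $A'$-modules with a quasi-nilpotent endomorphism $\theta$ to $A$-modules with a quasi-nilpotent twisted connection, for which
\[
\partial(1 \otimes s)=\nu\,x^{n-1}\otimes\theta(s).
\]
\item If $R$ is $q$-flat of $q$-characteristic $n$, it induces an equivalence between the $R$-flat pairs $(H,\theta)$ and the $R$-flat $A$-modules $M$ with a quasi-nilpotent $\sigma$-derivation such that $\partial_M^k(M) \subset (k)_q!\,M$ for all $k<n$.
\item If $R$ is $q$-divisible of $q$-characteristic $n$, then $\nu$ is a unit and the target is the category of all $A$-modules with a quasi-nilpotent $\sigma$-derivation.
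\end{enumerate}
\end{cor}

\begin{proof}
We trivialize $\Omega$ by $C(x^{n-1})$ and take $\zeta=x^{n-1}\otimes\psi$, with $\psi$ the dual basis.
The formula follows from $\tau(\partial)(1)=(u-1)/y_1$ and $c/y_1=(n)_t/\Phi_n(t)$.

In the second (resp.\ third) case, $(n-1)_q!\,\nu$ is regular (resp.\ invertible).
By proposition \ref{cartier}, $\partial_M$ is then quasi-nilpotent if and only if $\psi$ is, on the modules under consideration.
The third assertion thus follows from corollary \ref{level0}.
For the second one, note that $H$ is $R$-flat if and only if $A \otimes_{A'}H$ is.
By corollary \ref{level0}, a $\sigma$-derivation on a flat module $M$ defines a unique twisted connection on $M[1/(n-1)_q!]$, in which $\partial^{[k]}$ acts as $\partial_M^k/(k)_q!$.
It preserves $M$ exactly when the divisibility conditions hold.
\end{proof}

In the situation of theorem \ref{GLQ}, an adapted Frobenius identifies its source with the kernel of $\partial$ (\cite{GLQ22a}, section 8), which is our $A'$.
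After rescaling $\theta$ by $\nu$, our functor is the one described there.
The next result shows that $\sigma$-derivations alone cannot work beyond that case.

\begin{prop} \label{sharp}
Let $R$ be $q$-flat of $q$-characteristic $n$, and $A=R[x]$ with $\sigma(x)=qx$.
Assume that the category of $A$-modules with a quasi-nilpotent $\sigma$-derivation is equivalent to the category of quasi-nilpotent Higgs modules over some commutative ring.
Then $R$ is $q$-divisible.
\end{prop}

\begin{proof}
Let $W$ be the Ore extension of $A$ by $\sigma$ and $\partial$.
The element $\partial^n$ is central, since $\partial^nx=q^nx\partial^n+(n)_q\partial^{n-1}=x\partial^n$.
Set $\overline W := W/\partial^nW$.

Let $P$ be the symmetric algebra acting on the Higgs side and $P_+$ its augmentation ideal.
The endomorphism $\partial^n$ of the identity functor corresponds to an endomorphism of the identity functor on Higgs modules.
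On those killed by $P_+^N$, it is multiplication by some $h_N \in P/P_+^N$.
The object $\overline W$ is finitely generated, which is a categorical property, so the corresponding Higgs module is killed by some $P_+^N$.
Every $\overline W$-module is a quotient of a sum of copies of $\overline W$.
Hence $\overline W$-modules correspond exactly to modules over the commutative ring $P/(P_+^N,h_N)$.
By Morita theory, $\overline W$ is an Azumaya algebra over its center.

On the other hand, $\overline W$ is the subalgebra $\bigoplus_{k<n}A\,(k)_q!\,\partial^{[k]}$ of $E=\End_{R[x^n]}(A)$.
It contains $(n-1)_q!\,E$, so its center and its centralizer in $E$ are both $R[x^n]$.
An algebra is the tensor product of an Azumaya subalgebra and its centralizer.
Therefore $\overline W=E$ and $(n-1)_q!$ is a unit.
As $(k)_q$ only depends on $k$ modulo $n$, the ring $R$ is $q$-divisible.
\end{proof}

\section{Global correspondence without nilpotence} \label{secglob}

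In this section, $F : X \to X'$ is a finite locally free morphism of schemes of degree $n$ and $\sigma$ is an $X'$-endomorphism of $X$.

\begin{dfn}
We call $(X,\sigma)$ a \emph{cyclic cover of order $n$} of $X'$ if the geometric fibers of $F$ embed in the affine line and the ideal $I^{(n)}$ vanishes on $X \times_{X'}X$.
\end{dfn}

\begin{xmp}
\begin{enumerate}
\item The quotient map of a smooth integral curve over a field by an automorphism of order $n$, with any ramification.
Indeed, $I^{(n)}$ vanishes generically and $X \times_{X'}X$ is flat over $X$.
\item An iterated relative Frobenius of a smooth curve, with $\sigma=\mathrm{Id}$.
\item The quotient map of an elliptic curve, over any base, by the subgroup generated by a point of exact order $n$ in the sense of \cite{KM85}, where $\sigma$ is the translation by this point.
\end{enumerate}
\end{xmp}

We assume from now on that $X$ is a cyclic cover.
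The generators of the algebra $F_*\mathcal O_X$ form an open subscheme of a vector bundle, which is smooth and surjective over $X'$.
After this base change, we are locally in the situation of definition \ref{cyc}.
The definitions of $\D$, $J$, $L$ and $\mathfrak f$ make no use of the generator and commute with flat base change.
By descent, we obtain a sheaf of algebras $\mathcal D$ on $X'$, an invertible sheaf $L=\Omega^\vee$ and a section $\mathfrak f$ of $L$, such that $\mathcal D$ is locally free of rank $n^2$ over its center $S^\bullet L$.
We denote by $Y \subset \mathrm{Spec}(S^\bullet L)$ the open subscheme where $1+\mathfrak f=\Sigma^n$ is invertible.

\begin{thm} \label{azu}
The Azumaya locus of $\mathcal D$ is $Y$.
At a geometric point of $Y$, the simple $\mathcal D$-module is free of rank one over the fiber of $F_*\mathcal O_X$.
\end{thm}

\begin{proof}
We may assume that we are in the situation of definition \ref{cyc} with $A'$ local, $L=A'\psi$ and $\mathfrak f=f\psi$.
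A geometric point of $\mathrm{Spec}(S^\bullet L)$ is a map $A' \to \kappa$ to an algebraically closed field together with a value $z \in \kappa$ for $\psi$.
The fiber of $\mathcal D$ is $\D_{n-1}\otimes\kappa$ as a vector space.

Assume that $1+fz \neq 0$.
The image of $\rho(\psi)$ in $\kappa[\ba]$ is not constant, because $C$ is surjective.
So it takes the value $z$ at some point of $\kappa^n$.
At this point $u_n=\rho(\Sigma^n)=1+fz$, hence $u$ is invertible.
By lemma \ref{onto}, $\rho$ induces an isomorphism of the fiber with $E \otimes \kappa$ which is the identity on $A \otimes \kappa$.

Assume that $1+fz=0$.
Then $f \neq 0$ in $\kappa$, so $\chi'(x)$ is a unit of $A \otimes \kappa$ by proposition \ref{cartier}.
Applying powers of $\sigma$, we see that all $x_i-x_j$ with $0 \leq i<j<n$ are units.
By \eqref{newton}, the fiber is $\bigoplus_{k<n}(A \otimes \kappa)\Sigma^k$ with $\Sigma^n=0$.
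Thus $\Sigma$ generates a nonzero nilpotent two-sided ideal.
\end{proof}

A \emph{splitting} of an Azumaya algebra $\mathcal A$ on a subscheme $W$ is a vector bundle $\mathcal V$ on $W$ with an isomorphism $\mathcal A|_W \simeq \mathcal End(\mathcal V)$.
We will use three standard facts.
\begin{enumerate}
\item[(a)] A splitting extends to a square zero thickening with ideal $\mathcal N$ if $H^2(W,\mathcal N)=0$.
Indeed, extensions exist locally, are locally isomorphic, and have $\mathcal N$ as sheaf of automorphisms.
\item[(b)] Over a complete noetherian local ring with algebraically closed residue field, splittings exist and are all isomorphic.
\item[(c)] On a possibly singular curve over an algebraically closed field, splittings exist (Tsen's theorem; see \cite{Lie07}, lemma 3.1.1.1).
\end{enumerate}

\begin{cor}
Assume that $H^2(X',L^{\otimes k})=0$ for all $k>0$, as is the case if $X'$ is affine or is a proper curve over a noetherian ring.
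Then quasi-coherent $\mathcal O_X$-modules with a quasi-nilpotent twisted connection are equivalent to quasi-coherent quasi-nilpotent Higgs modules with coefficients in $\Omega$.
\end{cor}

\begin{proof}
The zero section lies in $Y$, and $F_*\mathcal O_X$ is a splitting of $\mathcal D$ on it.
By (a), this splitting extends to all infinitesimal neighborhoods.
We conclude as in theorem \ref{simpson}.
\end{proof}

\begin{lem} \label{glue}
Let $Y$ be any separated scheme of finite type over an artinian local ring with algebraically closed residue field, and $\mathcal A$ an Azumaya algebra on $Y$.
One can choose a splitting $\mathcal V_W$ on each closed subscheme $W$ of dimension at most one, together with transitive isomorphisms $\mathcal V_W|_{W'} \simeq \mathcal V_{W'}$ for $W' \subset W$.
\end{lem}

\begin{proof}
For each closed point $y$, choose a splitting $V_y$ over $\widehat{\mathcal O}_{Y,y}$, using (b).
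For each integral closed curve $\Gamma \subset Y$, choose a compatible system $\mathcal V^\Gamma$ of splittings on its infinitesimal neighborhoods, using (c) and (a).
If $y \in \Gamma$, this system defines a splitting over $\widehat{\mathcal O}_{Y,y}$, and by (b) we may choose an isomorphism $\beta_{\Gamma,y}$ from it to $V_y$.
These choices are not subject to any compatibility.

Given $W$, choose a finite set $N$ of closed points such that the irreducible components of $W \setminus N$ are disjoint curves.
Each of them lies in an infinitesimal neighborhood of a unique $\Gamma$, so the $\mathcal V^\Gamma$ define a splitting on $W \setminus N$.
By formal gluing (\cite{Art70}, theorem 2.6), a coherent module on $W$ is equivalent to a coherent module on $W \setminus N$, finite modules over the rings $\widehat{\mathcal O}_{W,y}$ for $y \in N$, and isomorphisms over the punctured spectra of these rings.
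We take the modules $V_y \otimes \widehat{\mathcal O}_{W,y}$, and we glue by $\beta_{\Gamma,y}$ on the part of the punctured spectrum lying over $\Gamma$.
This gives an $\mathcal A$-module $\mathcal V_W$.
It is a splitting, since it is one on a faithfully flat cover.
At every closed point $y \in W$, its completion comes with an identification with $V_y \otimes \widehat{\mathcal O}_{W,y}$, which is tautological for $y \in N$ and is given by $\beta_{\Gamma,y}$ otherwise.

Adding a point $y$ to $N$ changes neither $\mathcal V_W$ nor these identifications, because the new gluing map $\beta_{\Gamma,y}$ is an isomorphism on the whole of $\mathrm{Spec}(\widehat{\mathcal O}_{W,y})$.
For $W' \subset W$, we may therefore use the same set $N$ for both.
The gluing data for $W'$ are then the restrictions of those for $W$.
We obtain an isomorphism $\mathcal V_W|_{W'} \simeq \mathcal V_{W'}$ which respects the identifications at all closed points.
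Such an isomorphism is unique, whence transitivity.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
Let $M$ be a coherent $\mathcal O_X$-module with a twisted connection.
The image of $S^\bullet L$ in $\mathcal End(F_*M)$ defines a closed subscheme of $\mathrm{Spec}(S^\bullet L)$ which is finite over $X'$.
It is contained in $Y$ if and only if $\Sigma^n$, or equivalently $\Sigma$, is bijective on $M$.
The first category of the theorem is thus the filtered union of the categories of coherent $\mathcal D|_W$-modules, where $W$ runs through the closed subschemes of $Y$ which are finite over $X'$.
In the same way, the second one is the union of the categories of coherent $\mathcal O_W$-modules.
These $W$ have dimension at most one.
By theorem \ref{azu} and lemma \ref{glue}, the Morita equivalences $H \mapsto \mathcal V_W \otimes_{\mathcal O_W}H$ fit together into an equivalence, which is linear over $S^\bullet L$.

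By the second part of theorem \ref{azu} and the fiberwise flatness criterion, $\mathcal V_W$ is an invertible sheaf on $X \times_{X'}W$.
As this scheme is finite over $X'$, the sheaf is trivial locally on $X'$.
The $\mathcal O_X$-module corresponding to $H$ is therefore locally isomorphic to $F^*H$.
It is a vector bundle of rank $r$ if and only if $H$ is.
\end{proof}

\begin{rmk}
By proposition \ref{cartier}, $F$ is \'etale above any point where $\mathfrak f$ does not vanish.
If $F$ is nowhere \'etale, then $\mathfrak f$ is nilpotent, and the theorem is an equivalence between all coherent twisted connections and all coherent Higgs modules.
\end{rmk}

We end by showing that the hypotheses on the dimension and on the residue field cannot be dropped.

\begin{prop} \label{counter}
Consider the Kummer covers
\begin{enumerate}
\item $\mathbb R[x^{\pm1}]$ over $\mathbb R[x^{\pm2}]$, with $q=-1$;
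\item $\mathbb C[s^{\pm1},x^{\pm1}]$ over $\mathbb C[s^{\pm1},x^{\pm n}]$, with $q=e^{2i\pi/n}$.
\end{enumerate}
In both cases, the category of finite modules with an invertible twisted connection has no fully faithful additive functor to the category of finite modules over a commutative noetherian ring.
In particular, the conclusion of theorem \ref{main2} fails.
\end{prop}

\begin{proof}
Let $H$ be a finite module over a commutative noetherian ring, and assume that $\End(H)$ is a domain.
The image of the base ring in $\End(H)$ is then a domain, say with fraction field $Q$.
The localization $\End(H)\otimes Q=\End_Q(H \otimes Q)$ is a domain and a matrix algebra, hence is equal to $Q$.
So $\End(H)$ is commutative.

In our two cases, $\D$ is the skew polynomial ring $A[\Sigma]$, by corollary \ref{level0} and because $y_1$ is a unit.
The quotient rings $\D/(x^2+1,\Sigma^2+1)$ and $\D/(\Sigma^n-s)$ are finite $A$-modules with an invertible twisted connection.
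The first one is the ring of Hamilton quaternions.
The second one is the quantum torus generated over $\mathbb C$ by $x^{\pm1}$ and $\Sigma^{\pm1}$ with $\Sigma x=qx\Sigma$.
Their endomorphism rings as $\D$-modules are the opposite rings, which are noncommutative domains.
\end{proof}

\end{document}
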